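\documentclass[11pt]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\roman*),topsep=2pt,itemsep=0pt,parsep=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\K}{\mathcal{K}}

\title{On bipartite, cycle-conformal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph with a perfect matching is \emph{cycle-conformal} if deleting the vertices of any even cycle leaves a graph that still has a perfect matching.
Gorsky and Kuske [arXiv:2602.07331] determined the cycle-conformal braces that are Pfaffian or cubic.
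They conjectured that $K_{\ell,\ell}$ is the only $\ell$-regular, cycle-conformal brace and, more generally, that all cycle-conformal braces are complete bipartite.

We prove both conjectures and go on to describe all bipartite, cycle-conformal graphs.
The 3-connected ones are the graphs $K_{\ell,\ell}$ with $\ell\geq 3$ and the cubic graphs spliced together from copies of $K_{3,3}$.
The 2-connected ones arise from these and the 4-cycle through 2-sums.
As a consequence, bipartite, cycle-conformal graphs can be recognised in linear time.
We also reduce the recognition problem for an arbitrary matching covered graph, in polynomial time, to the same problem for a single brick.
\end{abstract}

\section{Introduction}\label{sec:intro}
A cycle $C$ in a graph $G$ is \emph{conformal} if $G-V(C)$ has a perfect matching.
The even, conformal cycles are those along which one perfect matching can be exchanged for another, and they underlie both ear decompositions and Pfaffian orientations (see~\cite{LP,LM}).
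A graph with a perfect matching in which every even cycle is conformal is \emph{cycle-conformal}.
A non-conformal, even cycle certifies that a graph lacks this property, but no short certificate for having it is known in general~\cite{DPDK}.

The usual setting for this problem is the class of \emph{matching covered} graphs.
These are the connected graphs on at least four vertices in which each edge lies in a perfect matching.
For a set $Z$ of vertices in such a graph $G$, let $\partial(Z)$ be the set of edges between $Z$ and $\overline{Z}=V(G)\setminus Z$.
We call $\partial(Z)$ a \emph{cut} with \emph{shores} $Z$ and $\overline{Z}$.
It is \emph{tight} if each perfect matching contains exactly one of its edges, and \emph{non-trivial} if both shores have at least two vertices.
Its two \emph{contractions} are obtained by shrinking one shore to a vertex and discarding loops and parallel copies of edges.
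A matching covered graph without non-trivial tight cuts is a \emph{brace} if it is bipartite and a \emph{brick} otherwise.
Repeatedly passing to the contractions of non-trivial tight cuts breaks $G$ into bricks and braces, and Lov\'asz~\cite{Lov87} showed that the resulting list depends only on $G$.

Dalwadi, Pause, Diwan, and Kothari~\cite{DPDK} proved that the bricks and braces of a cycle-conformal graph are cycle-conformal, and they characterised the planar, matching covered, cycle-conformal graphs.
Gorsky and Kuske~\cite{GK} then studied non-planar braces.
They showed that a cycle-conformal brace is $C_4$ if it is Pfaffian and $K_{3,3}$ if it is cubic.
They also made two conjectures: that $K_{\ell,\ell}$ is the only $\ell$-regular, cycle-conformal brace for every $\ell\geq 2$, and that cycle-conformal braces are complete bipartite even when regularity is not assumed.

\paragraph{Our results.}
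Our main theorem confirms both conjectures.

\begin{theorem}\label{thm:braces}
A brace is cycle-conformal if and only if it is isomorphic to $K_{\ell,\ell}$ for some $\ell\geq 2$.
\end{theorem}

Since $K_{\ell,\ell}$ is not Pfaffian for $\ell\geq 3$, this contains both main theorems of~\cite{GK}.
Our proof uses neither of them.

A graph whose braces are all cycle-conformal need not be cycle-conformal~\cite{GK}, so it remains to decide how complete bipartite graphs may be combined.
Two operations suffice.
Let $G_1,G_2$ be disjoint cubic graphs and let $v_i\in V(G_i)$.
A \emph{splicing} of $G_1$ and $G_2$ is obtained by deleting $v_1$ and $v_2$ and joining the three neighbours of $v_1$ to the three neighbours of $v_2$ by a matching.
Let $\K$ be the smallest class of graphs that contains $K_{3,3}$ and is closed under splicing.

\begin{theorem}\label{thm:threeconn}
A 3-connected, bipartite graph is cycle-conformal if and only if it belongs to $\K$ or is isomorphic to $K_{\ell,\ell}$ for some $\ell\geq 4$.
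\end{theorem}

If the intersection of two graphs $G_1$ and $G_2$ consists of an edge $uv$ and its ends, then we call both $G_1\cup G_2$ and $(G_1\cup G_2)-uv$ a \emph{2-sum} of $G_1$ and $G_2$.

\begin{theorem}\label{thm:twoconn}
A 2-connected, bipartite graph is cycle-conformal if and only if it can be built by repeated 2-sums from members of $\K$ and graphs $K_{\ell,\ell}$ with $\ell\geq 2$.
\end{theorem}

This covers all matching covered, bipartite graphs, and Lemma~\ref{lem:blocks} extends the description to arbitrary bipartite graphs.
The description is explicit enough to settle the bipartite case of the recognition problem posed in~\cite{DPDK}.

\begin{theorem}\label{thm:linear}
One can decide in time $\mathcal{O}(n+m)$ whether a bipartite graph with $n$ vertices and $m$ edges is cycle-conformal.
\end{theorem}

Theorem~\ref{thm:braces} also applies to the braces of non-bipartite graphs.
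This lets us show that bricks are the only remaining obstacle to the general problem.

\begin{theorem}\label{thm:bricks}
There is a polynomial-time algorithm that, given a matching covered graph $G$, either decides whether $G$ is cycle-conformal or returns a brick that is cycle-conformal if and only if $G$ is.
\end{theorem}

\paragraph{Related work.}
The planar, bipartite case was settled by Guo and Zhang~\cite{GZ03,GZ04}, and further characterisations appear in~\cite{KS,ZL,Kus}.
The two operations in Kuske's characterisation~\cite{Kus} (see also~\cite{GK}) amount to taking 2-sums with $C_4$, so Theorem~\ref{thm:twoconn} is a direct extension of it.
Claw-free, cycle-conformal graphs were characterised in~\cite{ZWYNC}.

Several of our arguments have precursors.
Studying the parity of the components left by a cycle goes back to Guo and Zhang~\cite{GZ94}.
In the planar, bipartite case they showed that such a component attaches to the cycle at exactly two vertices, of different colours~\cite{GZ03}, and Lemma~\ref{lem:reroute} is a substitute for this fact without planarity.
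Cycles that isolate a vertex serve as obstructions in both~\cite{DPDK} and~\cite{GK}.
In a cubic graph, what we call a \emph{ring} yields the special $K_{3,3}$-subdivision of Gorsky and Kuske.
Lemmas~\ref{lem:jump} and~\ref{lem:tight} generalise arguments that they gave for cubic graphs.

\paragraph{A note on terminology.}
We take the name \emph{cycle-conformal} from~\cite{GK}.
The same property is called \emph{cycle-extendable} in~\cite{DPDK}, \emph{cycle-nice} in~\cite{ZWYNC}, and, for bipartite graphs, \emph{1-cycle resonant} in~\cite{GZ94,GZ03,GZ04}.

\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} collects notation and known tools.
Theorem~\ref{thm:braces} is proved in Section~\ref{sec:braces}.
We treat tight cuts and Theorem~\ref{thm:threeconn} in Section~\ref{sec:tight}, and separators of order at most two and Theorem~\ref{thm:twoconn} in Section~\ref{sec:sums}.
The two algorithms are given in Section~\ref{sec:alg}, and Section~\ref{sec:conclusion} discusses what remains open.

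\section{Preliminaries}\label{sec:prelim}
Graphs are finite and simple, and undefined notation follows~\cite{Die}.
The vertices in the two colour classes of a bipartite graph are called \emph{white} and \emph{black}.
For a vertex set or subgraph $Z$ of $G$, we write $N_G(Z)$ for the set of vertices outside $Z$ with a neighbour in $Z$.
We omit the subscript when the graph is $G$.

\paragraph{Paths and cycles.}
The subpath of a path $P$ between $p$ and $q$ is $pPq$.
If a direction has been chosen on a cycle $C$, then $C[p,q]$ is the path in $C$ from $p$ to $q$ in that direction.
An \emph{$A$-$B$-path} meets $A$ exactly in its first vertex and $B$ exactly in its last vertex.
For $x\notin B$, an \emph{$x$-$B$-fan} is a set of $\{x\}$-$B$-paths that pairwise share only $x$.
We use Menger's theorem in the following augmenting form (see also~\cite[Section~3.3]{Die}).

\begin{proposition}[Menger; Perfect~\cite{Per}]\label{prop:menger}
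Let $H$ be a graph, let $A,B\subseteq V(H)$, and let $x\in V(H)\setminus B$.
\begin{enumerate}
\item Suppose that two disjoint $A$-$B$-paths end in $y,y'\in B$, and that no set of at most two vertices meets all $A$-$B$-paths. Then there are three disjoint $A$-$B$-paths, two of which end in $y$ and $y'$.
\item Suppose that an $x$-$B$-fan of two paths ends in $y,y'\in B$, and that no set of at most two vertices of $H-x$ meets all $\{x\}$-$B$-paths. Then there is an $x$-$B$-fan of three paths, two of which end in $y$ and $y'$.
\end{enumerate}
\end{proposition}

We also need a classical result on cycles through three edges.

\begin{proposition}[Lov\'asz~{\cite[Problem~6.67]{LovCPE}}]\label{prop:three}
Let $F$ be a matching of three edges in a 3-connected graph $G$.
If $G-F$ is connected, then some cycle of $G$ contains $F$.
\end{proposition}

\paragraph{Matching theory.}
The following facts are standard (see~\cite{LP,LM}).
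Matching covered graphs are 2-connected, and connected, cubic, bipartite graphs are matching covered.
The shores of a tight cut have odd size.
Both contractions of a non-trivial tight cut of $G$ are matching covered, and $G$ is bipartite if and only if both of them are.
Finally, let $G$ be bipartite and matching covered, and let $Z$ contain one more vertex of one colour than of the other.
If only vertices of this majority colour in $Z$ have neighbours in $\overline{Z}$, then $\partial(Z)$ is tight.

Note that a 2-connected, bipartite, cycle-conformal graph is matching covered, since each of its edges lies on an even cycle.

\begin{proposition}[Dalwadi, Pause, Diwan, and Kothari~\cite{DPDK}]\label{prop:dpdk}
Let $G$ be matching covered and cycle-conformal.
Then both contractions of any non-trivial tight cut of $G$ are cycle-conformal, and at least one of them is bipartite.
\end{proposition}

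The last assertion is stated in~\cite{DPDK} in the form that $G$ has at most one brick, and is derived there from a theorem of de Carvalho and Little~\cite{CL}.
About braces we only need the next statement.

\begin{proposition}[Plummer~\cite{Plu80,Plu86}, Lov\'asz~\cite{Lov87}]\label{prop:hall}
Let $G$ be a brace with colour classes of size $t\geq 3$.
Then $G$ is 3-connected, and $|N(S)|\geq\min\{|S|+2,t\}$ for every non-empty subset $S$ of a colour class.
\end{proposition}

The only brace with $t=2$ is $C_4=K_{2,2}$.
It is well known that all other braces are close to being 4-connected.
We include the short proof.

\begin{lemma}[folklore]\label{lem:quasi}
Let $G$ be a brace other than $C_4$ and let $Z\subseteq V(G)$.
If both $Z$ and $Z'=V(G)\setminus(Z\cup N(Z))$ have at least two vertices, then $|N(Z)|\geq 4$.
\end{lemma}
\begin{proof}
Otherwise $|N(Z)|=3$ by 3-connectivity, so the colour classes have size $t\geq 4$.
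By Proposition~\ref{prop:hall}, any set of two or more vertices of one colour has at least four neighbours.
As $N(Z')\subseteq N(Z)$, each of $Z$ and $Z'$ therefore contains both colours.
Let $S$ and $S'$ be the sets of white and of black vertices in $Z$.
Neither has a neighbour in $Z'$, so each has fewer than $t$ neighbours.
Proposition~\ref{prop:hall} now gives $|Z|+3\geq|N(S)|+|N(S')|\geq|Z|+4$, a contradiction.
\end{proof}

\paragraph{Triconnected components.}
A \emph{bond} is a multigraph consisting of two vertices and at least three edges between them.

\begin{proposition}[Tutte~\cite{Tut}, Hopcroft and Tarjan~\cite{HT}; see also~\cite{GM}]\label{prop:tutte}
For every 2-connected graph $G$ one can compute in linear time a tree whose nodes are multigraphs on subsets of $V(G)$, of linear total size, with the following properties.
\begin{enumerate}
\item Each node is a cycle, a simple 3-connected graph, or a bond. No two adjacent nodes are both cycles or both bonds.
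\item Each edge of $G$ lies in exactly one node. All other edges of the nodes are \emph{virtual}. They correspond to the edges of the tree, and each lies in the two nodes that its tree edge joins.
\item For each virtual edge $uv$, the edges of $G$ on the two sides of its tree edge form two subgraphs that share only $u$ and $v$. Each of these contains a $u$-$v$-path and a vertex other than $u$ and $v$.
\end{enumerate}
\end{proposition}

We call the nodes that are not bonds the \emph{pieces} of $G$.
The graph $G$ is built from its pieces by repeated 2-sums at the virtual edges.
A bond only records that several pieces are glued at the same pair of vertices, and whether the edge between them is kept in the last of these sums.
Note that a 2-sum of 2-connected, bipartite graphs is again 2-connected and bipartite.

\section{Cycle-conformal braces}\label{sec:braces}
We prove Theorem~\ref{thm:braces} in two stages.
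First we show that every edge of a cycle-conformal brace other than $C_4$ can be cut off from the rest of the graph by deleting a cycle, which forces the brace to be regular.
Then we study the paths that attach to such a cycle.

Let $C$ be a cycle in $G$ and let $K$ be a component of $G-V(C)$.
The vertices in $N(K)$ are the \emph{attachments} of $K$.
Two distinct attachments $x,y$ are \emph{consecutive} if one of the two $x$-$y$-paths in $C$ has no attachment as an internal vertex.
An $x$-$y$-path runs \emph{through} $K$ if it has at least one internal vertex and all of its internal vertices lie in $K$.
Such a path exists for any two attachments.

\begin{lemma}\label{lem:reroute}
Let $C$ be a cycle in a bipartite, cycle-conformal graph $G$, let $x,y$ be consecutive attachments of a component $K$ of $G-V(C)$, and let $P$ be an $x$-$y$-path through $K$.
\begin{enumerate}
\item There is a cycle $C'$ such that every component of $K-V(P)$ is a component of $G-V(C')$. In particular, these components have even order.
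\item The vertices $x$ and $y$ have different colours.
\end{enumerate}
\end{lemma}
\begin{proof}
One of the two $x$-$y$-paths in $C$ contains all attachments of $K$.
Its union with $P$ is a cycle $C'$ with $N(K)\subseteq V(C')$ that meets $K$ exactly in the internal vertices of $P$.
As $C'$ is conformal, this proves i).
Since $C$ is conformal, $K$ has even order as well.
Hence $P$ has an even number of internal vertices, which proves ii).
\end{proof}

A \emph{ring} of an edge $ab$ is a cycle in $G-\{a,b\}$ that contains all of $N(\{a,b\})$.
We find rings by applying Lemma~\ref{lem:reroute} to shrink a component as far as possible.

\begin{lemma}\label{lem:shrink}
Let $G$ be a cycle-conformal brace other than $C_4$, let $v\in V(G)$, and let $C_0$ be a cycle in $G-v$.
Then $v$ has a neighbour $w\notin V(C_0)$ such that $vw$ has a ring.
\end{lemma}
\begin{proof}
We may assume that $v$ is white.
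Let $K_0$ be the component of $G-V(C_0)$ containing $v$.
Among all cycles $C$ in $G-v$ for which the component $K$ of $G-V(C)$ containing $v$ satisfies $K\subseteq K_0$, choose one with $|V(K)|$ minimum.
Let $M$ be a perfect matching of $K$, let $vw\in M$, and let $L$ be the component of $K-v$ containing $w$.
Then $M$ matches the vertices of $L-w$ among themselves, and likewise the vertices of $R=V(K)\setminus(V(L)\cup\{v\})$.
So $L$ has one more black than white vertex, and $R$ has equally many vertices of each colour.

\begin{claim}\label{claim:colours}
Attachments of $K$ with a neighbour in $L$ are white, and attachments of $K$ with a neighbour in $K-V(L)$ are black.
\end{claim}
\noindent\emph{Proof of Claim~\ref{claim:colours}:}
As $G$ is 2-connected, every attachment belongs to a pair $x,y$ of consecutive attachments.
Let $P$ be any $x$-$y$-path through $K$.
By Lemma~\ref{lem:reroute} and the minimality of $K$, the path $P$ contains $v$.
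It also meets $L$, since otherwise $L$ would be a component of $K-V(P)$ of odd order.

Both $L$ and $K-V(L)$ are connected.
Hence $x$ and $y$ cannot both have a neighbour in $L$, and they cannot both have a neighbour in $K-V(L)$.
We may thus assume that all neighbours of $y$ in $K$ lie in $L$ and that $x$ has no neighbour in $L$.
The vertices of $P$ in $L$ are then exactly the internal vertices of $yPv$.
Now $L-V(P)$ is a union of components of $K-V(P)$, so it has even order, whereas $L$ has odd order.
Thus $yPv$ has an odd number of internal vertices, and $y$ is white.
By Lemma~\ref{lem:reroute}, $x$ is black.
\hfill$\blacksquare$

\medskip
Let $S$ be the set of white vertices of $L$.
By the claim, $N(S)$ consists of black vertices of $L$.
So $|N(S)|\leq|S|+1$, and $N(S)$ misses the black vertices of $C$.
Proposition~\ref{prop:hall} gives $S=\emptyset$, and hence $V(L)=\{w\}$.

Similarly, let $S'$ be the set of black vertices of $R$.
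By the claim, $N(S')$ consists of white vertices of $R\cup\{v\}$.
So $|N(S')|\leq|S'|+1$, and $N(S')$ misses the white vertices of $C$.
Thus $S'=\emptyset$, and hence $R=\emptyset$.

We have shown that $V(K)=\{v,w\}$, so $C$ is a ring of $vw$.
Finally, $w\notin V(C_0)$ because $w$ lies in $K_0$.
\end{proof}

The freedom to choose $C_0$ allows us to prescribe $w$.

\begin{lemma}\label{lem:rings}
Let $G$ be a cycle-conformal brace other than $C_4$.
Then every edge $ab$ has a ring, and on every ring of $ab$ the neighbours of $a$ alternate with the neighbours of $b$.
In particular, $G$ is regular.
\end{lemma}
\begin{proof}
If $C$ is a ring of $ab$, then $a$ and $b$ form a component of $G-V(C)$.
The alternation thus follows from Lemma~\ref{lem:reroute}, and it implies that $a$ and $b$ have the same degree.
As $G$ is connected, it remains to show that every edge has a ring.

Let $a\in V(G)$.
Since $G$ is 3-connected, $G-a$ contains a cycle, so by Lemma~\ref{lem:shrink} some edge $ab$ has a ring $C$.
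Let $x\neq b$ be any other neighbour of $a$.
The vertex $b$ has at least two neighbours on $C$.
By the alternation, there are distinct neighbours $y,y'$ of $b$ and a $y$-$y'$-path in $C$ on which $x$ is the only neighbour of $a$.
Replacing this path by $yby'$ gives a cycle $C_0$ in $G-a$ that contains every neighbour of $a$ except $x$.
Applying Lemma~\ref{lem:shrink} to $a$ and $C_0$ shows that $ax$ has a ring.
\end{proof}

For the rest of this section, let $G$ be a cycle-conformal brace other than $C_4$.
It is $(k+1)$-regular for some $k\geq 2$.
Whenever an edge $ab$ and a ring $C$ of $ab$ are given, we write
\[ H=G-\{a,b\},\qquad X=N(a)\setminus\{b\},\qquad Y=N(b)\setminus\{a\}. \]
We choose a direction on $C$ and label $X\cup Y$ as $x_1,y_1,\dots,x_k,y_k$ in cyclic order, with $x_i\in X$ and $y_i\in Y$.
Both $x_1\in X$ and the direction may be chosen freely.
We also set $Q=C[y_1,y_k]$, which contains all of $X\cup Y$ except $x_1$.

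For $x\in X$, let $I(x)$ be the vertex set of the component of $C-Y$ containing $x$.
For $y\in Y$, let $I(y)$ be the vertex set of the component of $C-X$ containing $y$.
The sets $I(x)$ partition $V(C)\setminus Y$, and the sets $I(y)$ partition $V(C)\setminus X$.
A \emph{jump} is a path in $H$ with two distinct ends on $C$ and no internal vertex on $C$.
In particular, every edge with both ends on $C$ is a jump.

We will repeatedly use the following fact, which holds because such a cycle would isolate $a$:
\begin{equation}\label{eq:isolate}
\text{no cycle in $G-a$ contains $X\cup\{b\}$.}\tag{$*$}
\end{equation}

\begin{lemma}\label{lem:jump}
A jump with an end $x\in X$ has its other end in $Y\cup I(x)$.
A jump with an end $y\in Y$ has its other end in $X\cup I(y)$.
\end{lemma}
\begin{proof}
By the symmetry between $a$ and $b$, it suffices to prove the first statement.
Suppose that a jump $J$ joins $x=x_1$ to a vertex $q\in I(x_j)$ with $j\neq 1$.
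Reversing the direction of $C$ and relabelling if necessary, we may assume that $q$ lies on $C[x_j,y_j]$.
As $q\neq y_j$, the paths $C[y_1,q]$ and $C[y_j,x_1]$ are disjoint, and together they contain $X$.
With $J$ and $y_1by_j$ they form a cycle that contradicts~\eqref{eq:isolate}.
\end{proof}

On the other hand, the connectivity of a brace forces some jumps to exist.

\begin{lemma}\label{lem:escape}
Every set $Z\subseteq V(H)\setminus V(Q)$ with $|Z|\geq 2$ satisfies $|N_H(Z)|\geq 3$.
\end{lemma}
\begin{proof}
Since $Y\subseteq V(Q)$, we have $N_G(Z)\subseteq N_H(Z)\cup\{a\}$.
The path $Q$ has at least three vertices.
So if $|N_H(Z)|\leq 2$, then $|N_G(Z)|\leq 3$, and both $b$ and some vertex of $Q$ lie outside $Z\cup N_G(Z)$.
This contradicts Lemma~\ref{lem:quasi}.
\end{proof}

If the degree is at least four, these two lemmas produce many 4-cycles.

\begin{lemma}\label{lem:fourcycle}
If $k\geq 3$, then every path of length two in $G$ lies in a 4-cycle.
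\end{lemma}
\begin{proof}
Let $xab$ be such a path.
Take a ring $C$ of $ab$ and label it so that $x=x_1$.
The paths $C[x_1,y_1]$ and $C[y_k,x_1]$ form an $x_1$-$V(Q)$-fan in $H$.

Suppose that a set $T$ of at most two vertices of $H-x_1$ meets all $\{x_1\}$-$V(Q)$-paths in $H$.
Let $Z$ be the vertex set of the component of $H-T$ containing $x_1$.
Then $Z$ avoids $Q$ and $N_H(Z)\subseteq T$.
As $x_1$ has $k\geq 3$ neighbours in $H$, we have $|Z|\geq 2$, contrary to Lemma~\ref{lem:escape}.

By Proposition~\ref{prop:menger}, there is thus an $x_1$-$V(Q)$-fan in $H$ with paths $P,P',J$, where $P$ ends in $y_1$ and $P'$ ends in $y_k$.
The cycle $Q\cup P\cup P'$ is again a ring of $ab$, with the same labelling and the same path $Q$.
We replace $C$ by this ring.
Now $J$ is a jump from $x_1$ to an internal vertex of $Q$.
Since $I(x_1)$ avoids $Q$, Lemma~\ref{lem:jump} shows that this vertex is some $y_j$ with $1<j<k$.

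Suppose that $J$ has internal vertices, and let $K$ be the component of $H-V(C)$ containing them.
Neither $a$ nor $b$ has a neighbour in $K$.
As $G$ is 3-connected, $K$ has a neighbour $z\in V(C)\setminus\{x_1,y_j\}$.
There are jumps through $K$ from $z$ to $x_1$ and from $z$ to $y_j$.
Since $1<j<k$, the set $I(y_j)$ is contained in $V(Q)$ and so is disjoint from $I(x_1)$.
Hence Lemma~\ref{lem:jump} yields
\[ z\in\bigl(Y\cup I(x_1)\bigr)\cap\bigl(X\cup I(y_j)\bigr)=\{x_1,y_j\}, \]
a contradiction.
So $J$ is a single edge, and $x_1aby_jx_1$ is the required 4-cycle.
\end{proof}

The cubic case is the theorem of Gorsky and Kuske~\cite{GK}.
The tools at hand give a short proof of it.

\begin{lemma}\label{lem:cubic}
If $k=2$, then $G$ is isomorphic to $K_{3,3}$.
\end{lemma}
\begin{proof}
Take an edge $ab$ with a ring $C$.
Suppose first that $y_1$ and $y_2$ lie in different components of $H-X$, with vertex sets $Z_1$ and $Z_2$.
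Then $N_G(Z_i)\subseteq\{x_1,x_2,b\}$, and both $a$ and $y_{3-i}$ lie outside $Z_i\cup N_G(Z_i)$.
Lemma~\ref{lem:quasi} gives $Z_i=\{y_i\}$ for $i=1,2$.
So $C$ is a 4-cycle, and $V(C)\cup\{a,b\}$ induces $K_{3,3}$.
As $G$ is cubic and connected, we are done.

Otherwise there is a jump $J$ from some $r\in I(y_1)$ to some $r'\in I(y_2)$.
It uses no edge of $C$, and the vertices of $Y$ have degree two in $H$, so $r,r'\notin Y$.
Exchanging $x_1$ with $x_2$ and reversing $C$ if necessary, we may assume that $r$ lies on $C[x_1,y_1]$.
If $r'$ lay on $C[x_2,y_2]$, then $C[y_1,r']$, $J$, $C[y_2,r]$, and $y_1by_2$ would form a cycle contradicting~\eqref{eq:isolate}.
Hence $r'$ lies on $C[y_2,x_1]$, and $D=C[r',r]\cup J$ is a cycle in $H$ that contains $x_1$ and avoids $Q$.

The paths $C[r,y_1]$ and $C[y_2,r']$ are disjoint $V(D)$-$V(Q)$-paths.
Suppose that a set $T$ of at most two vertices meets all $V(D)$-$V(Q)$-paths in $H$.
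Since $|V(D)|\geq 4$, the set of vertices reachable from $V(D)\setminus T$ in $H-T$ then contradicts Lemma~\ref{lem:escape}.
So Proposition~\ref{prop:menger} provides disjoint $V(D)$-$V(Q)$-paths $P_1,P_2,P_3$ in $H$ that end in $y_1$, $y_2$, and an internal vertex $q$ of $Q$, respectively.

Choose $i\in\{1,2\}$ such that $x_2$ lies on $qQy_{3-i}$.
Of the two paths in $D$ between the ends of $P_i$ and $P_3$, choose one that contains $x_1$.
Together with $P_i$, $P_3$, $qQy_{3-i}$, and $y_1by_2$, it forms a cycle that contradicts~\eqref{eq:isolate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:braces}]
A cycle in $K_{\ell,\ell}$ uses equally many vertices of each colour, so it is conformal.

Conversely, let $G$ be a cycle-conformal brace other than $C_4$.
By Lemmas~\ref{lem:rings} and~\ref{lem:cubic}, we may assume that $G$ is $(k+1)$-regular with $k\geq 3$.
Take an edge $ab$ with a ring $C$, and suppose that some $x\in X$ has a neighbour $p\notin N(b)=Y\cup\{a\}$.
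By Lemma~\ref{lem:fourcycle}, the path $pxa$ lies in a 4-cycle.
The fourth vertex of this cycle is a neighbour of $p$, so it is not $b$.
It is therefore some $x'\in X\setminus\{x\}$.

If $p\notin V(C)$, then $xpx'$ is a jump, contrary to Lemma~\ref{lem:jump}.
If $p\in V(C)$, then the edges $xp$ and $x'p$ are jumps, and the same lemma gives $p\in I(x)\cap I(x')=\emptyset$.
So no such $p$ exists.

By regularity, every vertex of $N(a)$ thus has the neighbourhood $N(b)$.
Hence $N(a)\cup N(b)$ induces $K_{k+1,k+1}$.
As $G$ is connected and $(k+1)$-regular, this is all of $G$.
\end{proof}

\section{Tight cuts and 3-connected graphs}\label{sec:tight}
We next determine exactly when cycle-conformality passes from the two contractions of a tight cut back to the whole graph.
Here the graph need not be bipartite.

\begin{lemma}\label{lem:tight}
Let $F$ be a non-trivial tight cut in a matching covered graph $G$, with contractions $G_1$ and $G_2$.
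Then $G$ is cycle-conformal if and only if
\begin{enumerate}
\item $G_1$ and $G_2$ are cycle-conformal,
\item at least one of $G_1$ and $G_2$ is bipartite, and
\item no even cycle of $G$ has more than two edges in $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $G$ is cycle-conformal, then i) and ii) hold by Proposition~\ref{prop:dpdk}.
The edges of an even, conformal cycle are covered by two perfect matchings of $G$, which gives iii).

Conversely, assume i)--iii).
Let $Z_1,Z_2$ be the shores of $F$, where $V(G_i)=Z_i\cup\{c_i\}$, and let $C$ be an even cycle of $G$.
A cycle meets a cut in an even number of edges, so $C$ has zero or two edges in $F$.

In the first case, let $V(C)\subseteq Z_i$.
Take a perfect matching $M$ of $G_i-V(C)$, with $zc_i\in M$, and an edge $e\in F$ incident with $z$.
Let $M'$ be a perfect matching of $G$ containing $e$.
Since $F$ is tight, $M\setminus\{zc_i\}$ and the edges of $M'$ with an end in $Z_{3-i}$ form a perfect matching of $G-V(C)$.

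In the second case, $C-F$ consists of a path $P_1$ in $G[Z_1]$ and a path $P_2$ in $G[Z_2]$, and their lengths have the same parity.
The ends of $P_i$ are adjacent to $c_i$ in $G_i$, so both lengths are even by ii).
Thus $P_i$ and $c_i$ form either an edge or an even cycle of $G_i$.
As $G_i$ is matching covered and cycle-conformal, $G[Z_i]-V(P_i)$ has a perfect matching for $i=1,2$.
Hence $C$ is conformal.
\end{proof}

Condition iii) is automatic if $|F|=3$.
This gives the following fact, which is also contained in~\cite{GK}.

\begin{lemma}\label{lem:classK}
Every member of $\K$ is cubic, bipartite, matching covered, and cycle-conformal.
\end{lemma}
\begin{proof}
This holds for $K_{3,3}$.
Let $G$ be a splicing, at $v_1$ and $v_2$, of graphs $G_1$ and $G_2$ with these properties.
Then $G$ is connected and cubic.
Colouring $G_1$ and $G_2$ so that $v_1$ is black and $v_2$ is white shows that $G$ is bipartite, and hence matching covered.
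The set $V(G_1)\setminus\{v_1\}$ has one more white than black vertex, and the three edges leaving it do so at white vertices.
These edges therefore form a tight cut with contractions $G_1$ and $G_2$, and Lemma~\ref{lem:tight} applies.
\end{proof}

For the converse we need a standard observation on cuts in 3-connected graphs.

\begin{lemma}[folklore]\label{lem:threecut}
Let $F$ be a cut in a 3-connected graph $G$ such that both shores have at least three vertices.
Then $F$ contains a matching of three edges.
If $|F|=3$, then both contractions of $F$ are 3-connected.
\end{lemma}
\begin{proof}
If $F$ contains no such matching, then by K\H{o}nig's theorem at most two vertices meet all edges of $F$.
Deleting them disconnects $G$, which is impossible.

Now let $|F|=3$, let $G'$ be a contraction with vertex set $Z\cup\{c\}$, where $Z$ is a shore, and let $T\subseteq V(G')$ with $|T|\leq 2$.
If $c\notin T$, then $G'-T$ is connected because $G-T$ is.
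If $c\in T$ and $G'-T$ is disconnected, then one of its components is incident with at most one edge of $F$.
This component has at most two neighbours in $G$, and they separate it from the other components, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threeconn}]
The listed graphs are cycle-conformal by Theorem~\ref{thm:braces} and Lemma~\ref{lem:classK}.

Let $G$ be 3-connected, bipartite, and cycle-conformal, and hence matching covered.
We use induction on $|V(G)|$.
If $G$ is a brace, then Theorem~\ref{thm:braces} applies.
Otherwise let $F$ be a non-trivial tight cut.
Its shores have at least three vertices each.
They induce connected subgraphs, since both contractions are 2-connected.
By Lemma~\ref{lem:threecut}, there is a matching $F'\subseteq F$ of three edges.

If $F\neq F'$, then $G-F'$ is connected, and Proposition~\ref{prop:three} gives a cycle containing $F'$.
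This cycle is even, contrary to Lemma~\ref{lem:tight}.
So $F=F'$.
By Lemmas~\ref{lem:tight} and~\ref{lem:threecut}, both contractions are 3-connected, bipartite, and cycle-conformal.
They are smaller than $G$, and each has a vertex of degree three.
By induction they belong to $\K$, and $G$ is a splicing of them.
\end{proof}

\section{Separators of order at most two}\label{sec:sums}
In contrast to tight cuts, 2-sums of bipartite graphs need no side condition.

\begin{lemma}\label{lem:twosum}
Let $G$ be a 2-sum of two 2-connected, bipartite graphs $G_1$ and $G_2$.
Then $G$ is cycle-conformal if and only if $G_1$ and $G_2$ are.
\end{lemma}
\begin{proof}
Let $uv$ be the common edge of $G_1$ and $G_2$.
All three graphs contain an even cycle, so each has a perfect matching as soon as its cycles are conformal.

Suppose that $G_1$ and $G_2$ are cycle-conformal, and let $C$ be a cycle of $G$.
If $C$ lies in neither of them, then it is the union of $u$-$v$-paths $P_1\subseteq G_1-uv$ and $P_2\subseteq G_2-uv$.
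The cycle $P_i+uv$ is conformal in $G_i$, so $G_i-V(P_i)$ has a perfect matching for $i=1,2$, and $C$ is conformal.

Otherwise we may assume that $C\subseteq G_1$.
Let $M$ be a perfect matching of $G_1-V(C)$.
As $G_2$ is matching covered, both $G_2-\{u,v\}$ and $G_2-uv$ have perfect matchings.
If $uv\notin M$, we add a perfect matching of the former to $M$.
If $uv\in M$, we replace $uv$ by a perfect matching of the latter.
Either way we obtain a perfect matching of $G-V(C)$.

Now suppose that $G$ is cycle-conformal.
By symmetry it suffices to treat $G_1$.
For $i=1,2$, choose a $u$-$v$-path $P_i$ in $G_i-uv$.
The cycle $P_1\cup P_2$ is conformal in $G$, so $G_2-V(P_2)$ has even order.
As $P_2$ has odd length, the set $R=V(G_2)\setminus\{u,v\}$ has even size.

Let $C$ be a cycle of $G_1$.
If $uv\in E(C)$, then replacing $uv$ by $P_2$ gives a cycle $C'$ of $G$.
The graph $G_1-V(C)$ is a union of components of $G-V(C')$ and so has a perfect matching.
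If $uv\notin E(C)$, let $M$ be a perfect matching of $G-V(C)$.
Since $|R|$ is even, $M$ matches either neither or both of $u,v$ into $R$.
Accordingly, $M\cap E(G_1)$ or $(M\cap E(G_1))\cup\{uv\}$ is a perfect matching of $G_1-V(C)$.
\end{proof}

The pieces of a bipartite graph need not be bipartite, but Lemma~\ref{lem:reroute} rules this out in our setting.

\begin{lemma}\label{lem:pieces}
A 2-connected, bipartite graph $G$ is cycle-conformal if and only if each of its pieces is an even cycle, a member of $\K$, or isomorphic to $K_{\ell,\ell}$ for some $\ell\geq 4$.
\end{lemma}
\begin{proof}
If all pieces are bipartite, the equivalence follows from Theorem~\ref{thm:threeconn} and repeated use of Lemma~\ref{lem:twosum}.
The listed graphs are bipartite.
It thus suffices to show that, if $G$ is cycle-conformal, then the ends of every virtual edge $uv$ have different colours in $G$.

One of the two nodes containing this virtual edge is a bond or is 3-connected.
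That node contains two internally disjoint $u$-$v$-paths avoiding this virtual edge.
Replace each virtual edge on these paths by a path of $G$ from the far side of the corresponding tree edge.
This yields a cycle $C$ of $G$ through $u$ and $v$ that lies in one of the two subgraphs that Proposition~\ref{prop:tutte} associates with $uv$.
The other subgraph contains a component of $G-V(C)$.
As $G$ is 2-connected, the attachments of this component are exactly $u$ and $v$.
They are consecutive, so they have different colours by Lemma~\ref{lem:reroute}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twoconn}]
Every graph built as stated is cycle-conformal by Theorem~\ref{thm:braces} and Lemmas~\ref{lem:classK} and~\ref{lem:twosum}.
The converse follows from Lemma~\ref{lem:pieces}, since every even cycle can be built from copies of $K_{2,2}$ by 2-sums.
\end{proof}

\begin{remark}
In~\cite{GK} it is stated that all braces of a cubic, bipartite, matching covered, cycle-conformal graph are $K_{3,3}$.
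This requires 3-connectivity, which the lemmas on tight cuts quoted there assume.
Indeed, take disjoint copies $G_1,G_2$ of $K_{3,3}$, and replace edges $u_1v_1\in E(G_1)$ and $u_2v_2\in E(G_2)$ by $u_1v_2$ and $u_2v_1$.
The resulting cubic graph is built from $G_1$, $G_2$, and a 4-cycle by 2-sums, so it is cycle-conformal.
The cuts around $V(G_1)\setminus\{v_1\}$ and $V(G_2)\setminus\{v_2\}$ are tight, and shrinking both sets leaves the brace $C_4$.
\end{remark}

It remains to drop the assumption of 2-connectivity.

\begin{lemma}\label{lem:blocks}
A bipartite graph $G$ is cycle-conformal if and only if its 2-connected blocks are cycle-conformal and pairwise disjoint, and the forest obtained by deleting their vertices has a perfect matching.
\end{lemma}
\begin{proof}
The conditions are sufficient because every cycle lies in a 2-connected block.

Let $G$ be cycle-conformal, let $B$ be a 2-connected block, and let $K$ be a component of $G-V(B)$ with a neighbour $v$ in $B$.
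Then $N(K)=\{v\}$, and deleting a cycle of $B$ through $v$ shows that $K$ has even order.
Hence, for any $U\subseteq V(B)$, no perfect matching of $G-U$ matches $v$ into $K$.
No such matching therefore has an edge with exactly one end in $B$.

Letting $U$ be the vertex set of a cycle of $B$ shows that $B$ is cycle-conformal.
Letting $U=\emptyset$ shows that a perfect matching $M$ of $G$ restricts to a perfect matching of every 2-connected block.
Distinct blocks share no edge, so these blocks are disjoint, and $M$ also restricts to a perfect matching of the remaining forest.
\end{proof}

\section{Recognising cycle-conformal graphs}\label{sec:alg}
To turn our description into an algorithm, we need a test for membership in $\K$.
Two distinct vertices are \emph{twins} if they have the same neighbourhood.

\begin{lemma}\label{lem:twins}
Let $G$ be a 3-connected, cubic, bipartite graph with more than six vertices.
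\begin{enumerate}
\item If $G\in\K$, then $G$ contains twins.
\item If $u,u'$ are twins in $G$, then shrinking $Z=\{u,u'\}\cup N(u)$ to a vertex gives a 3-connected, cubic, bipartite graph $G'$. Moreover, $G\in\K$ if and only if $G'\in\K$.
\end{enumerate}
\end{lemma}
\begin{proof}
For i), we show by induction that for every vertex $v$ of a member of $\K$, there are twins $u,u'$ with $v\notin\{u,u'\}\cup N(u)$.
In $K_{3,3}$, take the two other vertices of the colour of $v$.
In a splicing of $G_1,G_2\in\K$ at $v_1,v_2$, we may assume that $v\in V(G_1)$.
The twins obtained for the vertex $v_2$ of $G_2$ are then as required.

For ii), each vertex of $N(u)$ has exactly one neighbour outside $Z$.
So $\partial(Z)$ is a tight cut with three edges, and $|\overline{Z}|\geq 3$.
By Lemma~\ref{lem:threecut}, this cut is a matching and $G'$ is 3-connected.
It follows that $G'$ is cubic and bipartite and that the other contraction is $K_{3,3}$.
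By Lemma~\ref{lem:tight}, $G$ is cycle-conformal if and only if $G'$ is.
Theorem~\ref{thm:threeconn} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
In linear time we can find the blocks, check that the 2-connected ones are disjoint, test the remaining forest for a perfect matching, and compute the pieces of all 2-connected blocks.
By Lemmas~\ref{lem:pieces} and~\ref{lem:blocks}, it suffices to test each piece in time linear in its size.
This is immediate for even cycles and the graphs $K_{\ell,\ell}$.
It remains to decide whether a 3-connected, cubic, bipartite graph belongs to $\K$.

We apply the reduction of Lemma~\ref{lem:twins} for as long as possible.
If we reach six vertices, then the graph is $K_{3,3}$ and we accept.
If we reach a larger graph without twins, we reject.

To find twins, we keep a stack that initially holds all vertices.
We repeatedly take a vertex from the stack and, if it still exists, look for a twin among the at most six vertices at distance two from it.
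If there is one, we carry out the reduction and put the new vertex and its three neighbours on the stack.
No other neighbourhood changes, so every pair of twins always has a member on the stack.
Each step takes constant time and each reduction decreases the number of vertices by four.
The total time is therefore linear.
\end{proof}

For non-bipartite graphs we test condition iii) of Lemma~\ref{lem:tight} directly, using the following result.

\begin{proposition}[Kawarabayashi, Reed, and Wollan~\cite{KRW}]\label{prop:parity}
For every fixed $r$ there is a polynomial-time algorithm that, given a graph, distinct vertices $s_1,t_1,\dots,s_r,t_r$, and a parity for each pair, decides whether there are disjoint $s_i$-$t_i$-paths whose lengths have the given parities.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:bricks}]
Condition iii) of Lemma~\ref{lem:tight} fails exactly if some four edges of the cut lie on a common even cycle.
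For each choice of four edges, subdivide each of them twice, which preserves the parity of all cycles.
A cycle through the four resulting middle edges consists of these edges and four disjoint paths that pair up their eight ends.
There are boundedly many choices of a pairing and of parities that produce a single even cycle.
Proposition~\ref{prop:parity} tests each choice in the graph without the middle edges.
So condition iii) can be checked in polynomial time.

We now compute a tight cut decomposition of $G$, which takes polynomial time~\cite{Lov87}.
Whenever a graph on the current list is to be replaced by the contractions of a non-trivial tight cut, we check conditions ii) and iii) of Lemma~\ref{lem:tight}, and we reject if either fails.
By that lemma, at every stage $G$ is cycle-conformal if and only if all graphs on the list are, and any rejection is correct.
By condition ii), the list never contains two non-bipartite graphs.

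The final list thus consists of braces and at most one brick.
If some brace is not complete bipartite, we reject.
Otherwise we return the brick if there is one, and we accept if there is none.
This is correct by Theorem~\ref{thm:braces}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
We have shown that the graphs $K_{\ell,\ell}$ are the only cycle-conformal braces, and that splicings of cubic graphs and 2-sums account for all other matching covered, bipartite, cycle-conformal graphs.

\paragraph{Cycle-conformal bricks.}
By Theorem~\ref{thm:bricks}, an efficient test for bricks would give one for all matching covered graphs.
We leave the existence of such a test open.
The list of cycle-conformal bricks is more varied than that of braces.
It contains the complete graphs of even order at least four, the odd wheels and odd prisms~\cite{DPDK}, and the M\"obius ladders with an even number of rungs~\cite{GK}.

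High connectivity does not force such a brick to be complete.
For $\ell\geq 3$, add one edge inside each colour class of $K_{\ell,\ell}$.
The resulting graph is $\ell$-connected and has a perfect matching after the deletion of any two vertices, so it is a brick~\cite{ELP}.
An even cycle uses both or neither of the new edges.
It therefore contains equally many vertices from the two classes and is conformal.

\paragraph{Rerouting and parity.}
The first step of our argument that fails for bricks is Lemma~\ref{lem:reroute}.
The rerouted cycle may be odd, and then the definition says nothing about the components it leaves.
A version of this lemma that keeps the cycle even would be a natural first step towards a classification of cycle-conformal bricks.

\end{document}
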